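\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\hH}{\widehat{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{An asymptotically sharp lower bound theorem for\\ centrally symmetric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For centrally symmetric simplicial $d$-polytopes, Stanley proved in 1987 that $g_i\geq\binom di-\binom d{i-1}$ for all $i\leq d/2$. This is conjectured to hold for all centrally symmetric simplicial $(d-1)$-spheres. We show that these spheres satisfy $g_i\geq\frac{k-i}{k+1}\binom{d+1}{i}$, where $k=\lfloor (d+1)/2\rfloor$. For spheres of even dimension, this is the conjectured bound multiplied by $\frac{d+1}{d+3}$, in every degree. Hence the cross-polytope asymptotically minimises all their $g$-numbers. For spheres of odd dimension, the same conclusion holds whenever $d-2i\to\infty$. In even dimensions we also obtain a sharp inequality, which shows that the conjecture cannot fail in two consecutive degrees. The proof is a symmetry-adapted count in characteristic $2$, applied to stress spaces in which each vertex carries a bilinear form instead of a position vector.
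\end{abstract}

\section{Introduction}

Since Kalai's proof of the lower bound theorem \cite{kalai87}, rigidity theory and its higher-dimensional analogues have been standard tools for bounding the face numbers of polytopes and spheres. The bounds are usually stated in terms of the $g$-numbers, which are dimensions of spaces of stresses. It is natural to ask how much they improve if the sphere is centrally symmetric. See \cite{novik} for a survey of this question and \cite{stanleybook} for the algebraic background.

For polytopes the answer is known. Following work of B\'ar\'any and Lov\'asz \cite{bl} and a conjecture of Bj\"orner, Stanley \cite{stanley87} proved that every centrally symmetric simplicial $d$-polytope satisfies
\begin{equation}\label{eq:stanley}
g_i\geq\binom di-\binom d{i-1}\qquad\text{for all }1\leq i\leq d/2.
\end{equation}
Equality holds for the cross-polytope. See \cite{adin,swz,knnz,nz} for other groups, for non-simplicial polytopes and for results on the case of equality.

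For spheres, \eqref{eq:stanley} is the inequality in the centrally symmetric generalised lower bound conjecture (see \cite{novik}). The case $i=1$ is elementary. The case $i=2$, posed in \cite[Conjecture 8.1]{knnz}, was proved by Cruickshank, Jackson and Tanigawa \cite{cjt} using symmetric bar-joint frameworks, and Shi and Wang \cite{sw} have recently described the minimisers. For $i\geq3$, the $g$-theorem for spheres \cite{adiprasito,pp,app,kx} gives $g_i\geq0$, but we know of no published bound of the size predicted by \eqref{eq:stanley}.

The proofs in \cite{stanley87} and \cite{cjt} follow the same plan. One first finds a symmetric realisation for which the Lefschetz map, or the rigidity matrix, has maximum rank. One then compares the symmetric and anti-symmetric parts of this map, as in the symmetric Maxwell rule of Fowler and Guest \cite{fg}. The obstacle for $i\geq3$ is that the Lefschetz theorems for spheres concern generic realisations, and symmetric realisations are not generic.

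We avoid this by working with linear families of realisations. A family can be symmetric although its general member is not, and a single good member is enough to control the stress space of the whole family. In this way we show that every centrally symmetric homology $(d-1)$-sphere satisfies
\begin{equation}\label{eq:main}
g_i\geq\frac{k-i}{k+1}\binom{d+1}{i}\qquad\text{for all }1\leq i<k:=\left\lfloor\frac{d+1}2\right\rfloor .
\end{equation}
If $d$ is odd, the right-hand side is $\frac{d+1}{d+3}$ times that of \eqref{eq:stanley}. This settles the asymptotic form of the conjecture for even-dimensional spheres, uniformly in $i$. If $d$ is even, it does so whenever $d-2i\to\infty$. We fall short of \eqref{eq:stanley} itself, and we obtain no bound for $i=d/2$.

After fixing notation (Section~\ref{sec:spheres}), we recall the substitute for a character count that is available in characteristic $2$ (Section~\ref{sec:inv}). In Section~\ref{sec:weights} we introduce the stress spaces of families and compute their dimensions. In Section~\ref{sec:sym} we construct a particular symmetric family and a large space of stresses for one of its hyperplane sections. Section~\ref{sec:bounds} combines two counts for this family to give \eqref{eq:main}, together with an inequality between $g_i$ and $g_{i+1}$ which is sharp for odd $d$ (Theorem~\ref{thm:main}). The remaining gaps are discussed in Section~\ref{sec:further}.

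\section{Face numbers of homology spheres}\label{sec:spheres}

This section collects the standard facts that we need. Details can be found in \cite{stanleybook}.

Throughout the paper, $K$ is an algebraically closed field of characteristic $2$ and infinite transcendence degree. Elements of $K$ are \textit{generic} if they are algebraically independent over $\mathbb F_2$. Simplicial complexes are finite and contain the empty face. We write $\Gamma[W]$ for the subcomplex of $\Gamma$ induced by $W$.

A $(d-1)$-dimensional complex $\Gamma$ on the vertex set $V$ is a \textit{homology sphere} if the link $\lk F$ of each face $F$, including $F=\emptyset$, has the $\mathbb F_2$-homology of a sphere of dimension $d-1-|F|$. Every triangulated sphere is a homology sphere. We always put $m=d+1$.

Let $f_{a-1}$ be the number of faces with $a$ vertices. The \textit{$h$-numbers} are given by $\sum_jh_jt^j=\sum_af_{a-1}t^a(1-t)^{d-a}$. The \textit{$g$-numbers} and their normalised versions are
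\begin{equation}\label{eq:g}
g_j=h_j-h_{j-1}=\sum_{a=0}^j(-1)^{j-a}\binom{m-a}{j-a}f_{a-1},\qquad \bar g_j=g_j\Big/\binom mj .
\end{equation}
For the boundary of the cross-polytope, $\bar g_j=1-2j/m$. Every homology $(d-1)$-sphere $\Gamma$ has the following properties.
\begin{itemize}
\item[(S1)] The Dehn--Sommerville relations: $h_j=h_{d-j}$.
\item[(S2)] Alexander duality: $\widetilde H_a(\Gamma[W])\cong\widetilde H^{d-2-a}(\Gamma[V\setminus W])$ for all $W\subseteq V$.
\item[(S3)] The face ring $K[\Gamma]$ is Gorenstein. More precisely, if the linear forms $\theta_1,\dots,\theta_d$ restrict to independent forms on each facet, then they are a regular sequence, and the quotient $A$ has perfect multiplication pairings $A_j\times A_{d-j}\to A_d\cong K$.
\item[(S4)] McMullen's formula \cite{mcmullen}: $\sum_{v\in V}g_{j-1}(\lk v)=jg_j+(m+1-j)g_{j-1}=j\binom mj(\bar g_j+\bar g_{j-1})$.
\end{itemize}

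We will also take limits of subspaces. Let $E$ be a finite-dimensional vector space over a field $K_0$, let $\eta$ be an indeterminate, and let $\cO=K_0[\eta]_{(\eta)}$. The \textit{limit} as $\eta\to0$ of a subspace $X\subseteq E\otimes K_0(\eta)$ is the reduction modulo $\eta$ of $X\cap(E\otimes\cO)$. It has the same dimension as $X$. If $\pi$ is a linear map defined over $K_0$, then $\pi(\lim X)\subseteq\lim\pi(X)$, so the rank of $\pi$ cannot increase in the limit.

\section{Involutions in characteristic 2}\label{sec:inv}

\subsection{Centrally symmetric complexes}

A complex is \textit{centrally symmetric} if it has a simplicial involution $\sigma$ with $\sigma F\neq F$ for each non-empty face $F$. Then no \textit{antipodal pair} $\{v,\sigma v\}$ is an edge, and so $F\cap\sigma F=\emptyset$ for each face $F$.

Order the antipodal pairs, and call one vertex of each pair positive and the other negative. Following Fan \cite{fan}, let $\phi(F)=1$ if the signs of the vertices of $F$ read $+,-,+,-,\dots$ in this order, and let $\phi(F)=0$ otherwise. In particular, $\phi(\emptyset)=1$. Extending $\phi$ linearly, we have
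\begin{equation}\label{eq:fan}
\phi(\partial F)=\phi(F)+\phi(\sigma F).
\end{equation}
Indeed, if a non-empty sign sequence alternates, then exactly one deletion turns it into $+,-,+,\dots$. If it does not alternate, then the number of such deletions is $0$ or $2$.

\subsection{Tate homology}

An involution in characteristic $2$ has no eigenspace decomposition, and we use Tate homology in its place (see \cite{brown}). Let $C$ be a finite-dimensional chain complex with an involution $\sigma$ that commutes with $\partial$. Then $D=\partial+1+\sigma$ satisfies $D^2=0$, and we define
\[
\hH(C)=\ker D/\operatorname{im}D,\qquad\tau(C)=\dim\hH(C).
\]
A vector space $X$ with an involution is regarded as a complex with one term. Thus $\hH(X)=X^\sigma/(1+\sigma)X$, where $X^\sigma$ is the space of invariant vectors. Let $\fr(X)$ be the rank of $1+\sigma$ on $X$. Then
\begin{equation}\label{eq:dim}
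\dim X=\tau(X)+2\fr(X).
\end{equation}
We call $X$ \textit{free} if $\tau(X)=0$. This holds if $\sigma$ exchanges two complementary subspaces of $X$.

\begin{lemma}\label{lem:tate}
The following hold, where all maps commute with $\sigma$.
\begin{itemize}
\item[(i)] A short exact sequence of complexes induces an exact triangle in $\hH$.
\item[(ii)] If $C$ is exact, or if all its terms are free, then $\hH(C)=0$. Hence quasi-isomorphisms induce isomorphisms in $\hH$.
\item[(iii)] If $C$ has homology only in degrees $j$ and $j-1$, then there is an exact triangle
\[
\hH(H_j)\xrightarrow{\ \alpha\ }\hH(C)\xrightarrow{\ \beta\ }\hH(H_{j-1})\longrightarrow\hH(H_j).
\]
Hence $\tau(H_j)+\tau(H_{j-1})\geq\tau(C)$ and $\tau(H_j)-\tau(H_{j-1})=2\rank\alpha-\tau(C)=\tau(C)-2\rank\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the usual long exact sequence for $D$. For (ii), we apply (i) to a filtration of $C$. If the terms are free, we filter by degree. If $C$ is exact, we use the filtration whose quotients are the two-term complexes $C_a/\ker\partial\to\partial C_a$, on each of which the rank of $D$ is half the dimension. The last assertion follows by taking mapping cones. For (iii), apply (i) and (ii) to the subcomplex formed by $C_{>j}$ and the cycles of degree $j$.
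\end{proof}

\section{Weighted chain complexes}\label{sec:weights}

Throughout this section, $\Gamma$ is a homology $(d-1)$-sphere on $V$, with no symmetry assumed.

\begin{definition}
A \textit{weighting} of $\Gamma$ is a map $v\mapsto p_v$ from $V$ to a commutative ring $R$ of characteristic $2$. The complex $C(\Gamma,p)$ has, in homological degree $a$, the free $R$-module on the faces with $a$ vertices. Its differential is $\partial F=\sum_{v\in F}p_v\,(F\setminus v)$, and its homology is denoted by $H_a(\Gamma,p)$.
\end{definition}

Multiplying the weights by units does not change $C(\Gamma,p)$ up to isomorphism. If the weights are homogeneous, we give $F$ the degree of $p_F:=\prod_{v\in F}p_v$, so that $\partial$ preserves degrees. Graded pieces are indicated by a final subscript.

\subsection{Vanishing of homology}

We call a set of vertices a \textit{near-face} if it becomes a face after the deletion of at most one vertex.

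\begin{lemma}\label{lem:point}
Let $p:V\to K$ and $n\geq1$. If $p$ does not vanish identically on any near-face with $n+1$ vertices, then $H_a(\Gamma,p)=0$ for all $a\leq d-n$.
\end{lemma}

\begin{proof}
Let $Z=\{v:p_v=0\}$, and rescale all other weights to $1$. Then $C(\Gamma,p)$ is the direct sum, over the faces $F\subseteq Z$, of shifted copies of the augmented chain complexes of $(\lk F)[V\setminus Z]$. By (S2),
\[
H_{d-e}(\Gamma,p)\cong\bigoplus_{F\subseteq Z}\widetilde H^{e-1}\big((\lk F)[Z]\big).
\]
If this is non-zero for some $e\geq n$, then $Z$ contains a face with $e$ vertices and at least one further vertex. This contradicts the hypothesis.
\end{proof}

For a graded complex $C$ over $K[t_0,\dots,t_n]$ and a point $\xi\in\mathbb P^n$, let $C(\xi)$ be the complex of vector spaces obtained by evaluation at a representative of $\xi$.

\begin{lemma}\label{lem:flag}
Let $C$ be a complex of finitely generated graded free $K[t_0,\dots,t_n]$-modules, where each $C_e$ is generated in degree $e$. Let $L_0\subset\dots\subset L_n=\mathbb P^n$ be a complete flag, and fix $a$. Suppose that $H_{a+n-s}(C(\xi))=0$ for all $s$ and all $\xi\in L_s$. Then $H_a(C)_l=0$ for all $l>a$.
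\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$, then the degree $l$ part of $C$ is the truncation of $C(L_0)$ to homological degrees at most $l$, and the claim follows. Let $n\geq1$. Since $H_a(C(\xi))=0$ for all $\xi\in\mathbb P^n$, the module $H_a(C)$ is supported at the origin. So it vanishes in large degrees. Let $t$ be an equation of $L_{n-1}$, and consider the exact sequence
\[
H_{a+1}(C/tC)_{l+1}\longrightarrow H_a(C)_l\xrightarrow{\ t\ }H_a(C)_{l+1}.
\]
For $l>a$ the first term is zero by induction. Hence $H_a(C)_l$ embeds in all higher graded pieces, and so it is zero.
\end{proof}

For the rest of the section, let
\[
1\leq k\leq m/2,\qquad q=m-k+1,\qquad S=K[u_1,\dots,u_q].
\]
Notice that $\dim S_{k-a}=\binom{m-a}{k-a}$. A weighting $p:V\to S_1$ has \textit{defect at most $\delta$} if, for each near-face $Z$, the forms $p_v$ with $v\in Z$ have rank at least $\min\{q,|Z|-\delta\}$.

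\begin{corollary}\label{cor:defect}
Let $\delta\geq1$. If $p:V\to S_1$ has defect at most $\delta$, then $H_a(\Gamma,p)_l=0$ whenever $l>a$ and $a\leq d-q+1-\delta$. The same holds for any number $q\geq1$ of variables.
\end{corollary}

\begin{proof}
Take a general flag in $\mathbb P^{q-1}$. The weights which vanish at a point of $L_s$ have rank at most $s<q$. So any near-face on which they all vanish has at most $s+\delta$ vertices. By Lemma~\ref{lem:point}, the homology at that point is zero in all degrees up to $d-s-\delta$. Now apply Lemma~\ref{lem:flag}.
\end{proof}

For our choice of $q$, the range in Corollary~\ref{cor:defect} is $a\leq k-1-\delta$.

\subsection{Weights on the moment curve}

We call $p:V\to S_1$ \textit{$k$-exact} if $H_a(\Gamma,p)_k=0$ for all $a<k$. This is a Zariski open condition, and it plays the role of infinitesimal rigidity. For $k=2$, the top differential of $C(\Gamma,p)_k$ is Kalai's hyperconnectivity matrix \cite{kalai85}. Let $\nu(s)=\sum_{l=1}^qs^{l-1}u_l$ be the moment curve in $S_1$.

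The next result is a form of the Lefschetz theorem for spheres. We give a direct proof because we need it for these particular weights. The idea of differentiating a quadratic expression in characteristic $2$ is due to Papadakis and Petrotou \cite{pp} (see also \cite{app,kx}). Here the expression is van Kampen's obstruction \cite{vk}.

\begin{proposition}\label{prop:moment}
If $(s_v)_{v\in V}$ is generic, then the weighting $p_v=\nu(s_v)$ is $k$-exact.
\end{proposition}

\begin{proof}
Any $q$ points of the moment curve are linearly independent. So, by Corollary~\ref{cor:defect} with $\delta=1$, it suffices to show that $H_{k-1}(\Gamma,p)_k=0$.

Suppose first that $m>2k$. Let $\Gamma'$ be the suspension of $\Gamma$, and let $w$ be one of the two new vertices. Replacing $(\Gamma,k)$ by $(\Gamma',k+1)$ preserves $q$ and decreases $m-2k$. There is an exact sequence
\[
H_k(\Gamma',p)_{k+1}\longrightarrow H_{k-1}(\Gamma,p)_k\longrightarrow H_{k-1}(w*\Gamma,p)_{k+1}.
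\]
The first term is zero by induction on $m-2k$. The complex of the cone $w*\Gamma$ is quasi-isomorphic to $C(\Gamma,p)\otimes S/(p_w)$. So the last term is zero by Corollary~\ref{cor:defect} with $q-1$ variables.

Hence we may assume that $m=2k$, so that $q=k+1$. The Euler characteristic of $C(\Gamma,p)_k$ is $\pm g_k$, which is zero by (S1). So it suffices to show that $H_k(\Gamma,p)_k=0$. We may work over $\mathbb F_2(s_v:v\in V)$. An element of this space is a family $\omega=(\omega_F)_{|F|=k}$, supported on $\Gamma$, such that
\begin{equation}\label{eq:stress}
\sum_{v\notin B}\omega_{B\cup v}\,f(s_v)=0\quad\text{for all $(k-1)$-sets $B$ and all polynomials $f$ of degree at most $k$.}
\end{equation}
If $k=1$, then $\Gamma$ has two vertices and $\omega=0$. So let $k\geq2$.

Order $V$. We view pairs $(F,G)$ of disjoint subsets of $V$ as faces of a cross-polytope, with $F$ positive, $G$ negative and $\sigma(F,G)=(G,F)$. For any solution $\omega$ of \eqref{eq:stress}, define
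\[
Z_\omega=\sum_{F,G}\omega_F\,\omega_G\prod_{a\in F,\,b\in G}(s_a+s_b)\cdot(F,G).
\]
Only disjoint pairs occur, and $\sigma Z_\omega=Z_\omega$. By \eqref{eq:stress} with $f(s)=\prod_{b\in G}(s+s_b)$, the chain $Z_\omega$ is a cycle in each of its two entries.

\medskip\noindent\textbf{Claim 1.} \textit{If $\omega$ is supported on $\Gamma$, then $\phi(Z_\omega)=0$.}

Let $P$ be the complex of cells $F\times G$, where $F,G$ are disjoint non-empty faces of $\Gamma$. By (S2), $\Gamma[V\setminus F]$ is acyclic for each non-empty face $F$. Filtering by $|F|$, we see that the first projection $P\to\Gamma$ is an isomorphism in homology. It sends the $(d-1)$-cycle $Z_\omega$ to zero, since $k\geq2$. So $Z_\omega=\partial W_1$ in $P$. As $P$ has no homology above degree $d-1$, we can successively solve $\partial W_{l+1}=(1+\sigma)W_l$, and $W_l=0$ for large $l$. The boundary map of $P$ differs from that of the cross-polytope only by terms with an empty entry and at least two vertices, on which $\phi$ vanishes. So \eqref{eq:fan} gives $\phi(Z_\omega)=\phi(\partial W_1)=\phi(\partial W_2)=\dots=0$.

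\medskip\noindent\textbf{Claim 2.} \textit{Let $\omega$ be any solution of \eqref{eq:stress}, for any $k\geq1$, and let $v$ be the first vertex. Then $\omega'_B=\omega_{B\cup v}\prod_{a\in B}(s_a+s_v)$ solves \eqref{eq:stress} on $V\setminus v$ with $k-1$ in place of $k$, and $\frac{\partial}{\partial s_v}\phi(Z_\omega)=\phi(Z_{\omega'})$.}

The first statement is \eqref{eq:stress} for the polynomials $(s+s_v)f(s)$. For the second, take a second copy $\tilde s$ of the variables, and let $Y$ be the chain with coefficients
\[
Y_{F,G}=\frac{\partial}{\partial\tilde s_v}\Big(\omega_F(\tilde s)\,\omega_G(s)\prod_{a\in F,\,b\in G}(\tilde s_a+s_b)\Big)\Big|_{\tilde s=s}.
\]
Then $Y$ is a cycle in each entry, and $\frac{\partial}{\partial s_v}Z_\omega=Y+\sigma Y$. Moreover, $Y_{F,G}=0$ unless $F\cap G\subseteq\{v\}$, and $Y_{B\cup v,B'\cup v}$ is the coefficient of $(B,B')$ in $Z_{\omega'}$. In all second entries, replace $v$ by a new vertex $v'$ placed directly after $v$. This turns $Y$ into a cycle $Y'$ on disjoint pairs, so $\phi(Y'+\sigma Y')=0$ by \eqref{eq:fan}. In this sum, the pairs which contain both $v$ and $v'$ contribute $\phi(Z_{\omega'})$, and the other pairs contribute $\frac{\partial}{\partial s_v}\phi(Z_\omega)$. This proves the claim.

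\medskip
Now fix a $k$-set $F$, and order $V$ so that $F$ comes first. Applying Claim 1 once and Claim 2 $k$ times, we obtain $\omega_F^2\prod_{a<b\in F}(s_a+s_b)^2=0$. Hence $\omega=0$.
\end{proof}

\subsection{Bilinear weights}

We now let each $p_v$ be a form of bidegree $(1,1)$ in $S\otimes K[t_0,\dots,t_n]$. Such a weighting is a linear family of weightings $p(\xi):V\to S_1$, indexed by $\xi\in\mathbb P^n$. We consider the bidegree $(k,j)$, where $j=k-n\geq0$. This choice corresponds to an Ulrich line bundle on $\mathbb P^{q-1}\times\mathbb P^n$, as in the work of Eisenbud and Schreyer \cite{es}. A face with $a\leq j$ vertices contributes a space of dimension $\binom{m-a}{k-a}\binom{k-a}{j-a}=\binom{m-j}{k-j}\binom{m-a}{j-a}$, and larger faces contribute nothing. So \eqref{eq:g} gives
\begin{equation}\label{eq:euler}
\sum_{a\leq j}(-1)^{j-a}\dim H_a(\Gamma,p)_{k,j}=\binom{m-j}{k-j}g_j=\binom mk\binom kj\bar g_j.
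\end{equation}

\begin{definition}
The \textit{stress space} of $p$ is $H_j(\Gamma,p)_{k,j}$, regarded as a subspace of $\bigoplus_{|F|=j}S_{k-j}F$. We call $p$ \textit{proper} if, for each near-face $Z$, the common zero set of the $p_v$ with $v\in Z$ is empty or has codimension at least $|Z|$ in $\mathbb P^{q-1}\times\mathbb P^n$.
\end{definition}

\begin{proposition}\label{prop:bilinear}
Suppose that $p$ is proper and that $p(\xi)$ is $k$-exact for some $\xi$. Then $H_a(\Gamma,p)_{k,l}=0$ for all $a<j\leq l$. In particular, the dimension of the stress space is given by \eqref{eq:euler}.
\end{proposition}

\begin{proof}
Suppose that $p(\xi)$ does not have defect at most $s$. Then, for some near-face $Z$, the zero set of the $p_v$ with $v\in Z$ has a non-empty fibre over $\xi$ of dimension at least $q-|Z|+s$. This zero set has dimension at most $q-1+n-|Z|$. So these points $\xi$ form a set of dimension at most $n-s-1$.

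Hence, for a general flag in $\mathbb P^n$, the weighting $p(\xi)$ has defect at most $s$ for all $\xi\in L_s$, and $p(L_0)$ is $k$-exact. Using Corollary~\ref{cor:defect} for $s\geq1$, we get $H_e(\Gamma,p(\xi))_k=0$ for all $\xi\in L_s$ and $e\leq k-1-s$. The result follows by applying Lemma~\ref{lem:flag} to the part of $C(\Gamma,p)$ of degree $k$ in the variables $u_l$.
\end{proof}

\section{Stresses of symmetric weightings}\label{sec:sym}

From now on, $\Delta$ is a centrally symmetric homology $(d-1)$-sphere, and
\[
k=\lfloor m/2\rfloor,\qquad N=\dim S_k=\binom mk .
\]
Let $\rho$ be a degree-preserving involution of the coefficient ring, possibly the identity. A weighting is \textit{$\rho$-symmetric} if $p_{\sigma v}=\rho(p_v)$ for all $v$. Then $\sigma(fF)=\rho(f)\,\sigma F$ defines an involution of each graded piece $C$ of $C(\Delta,p)$. The terms $C_a$ with $a\geq1$ are free. So, by Lemma~\ref{lem:tate}, the inclusion of the term of the empty face induces an isomorphism
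\begin{equation}\label{eq:empty}
\hH(C_0)\cong\hH(C).
\end{equation}
If $\rho=\mathrm{id}$, then $\hH(C_0)=C_0$. In this case each invariant cycle $\omega$ has the same class in $\hH(C)$ as a unique element $\Phi(\omega)\in C_0$. Notice that $\Phi(\omega+\sigma\omega)=0$ for every cycle $\omega$.

\subsection{Symmetric weights on the moment curve}

Choose generic $s_v$ for the positive vertices $v$, and put $s_{\sigma v}=s_v$ and $b_v=\nu(s_v)$. The following proof identifies $C(\Delta,b)_k$ with a skeletal rigidity complex in the sense of Tay and Whiteley \cite{tw}. For graphs, the agreement of rigidity and hyperconnectivity on the moment curve is due to Crespo Ruiz and Santos \cite{crs}.

\begin{lemma}\label{lem:half}
There is a space $\cP\subseteq H_k(\Delta,b)_k$ of invariant cycles such that $\dim\cP\geq N/2$ and $\Phi$ is injective on $\cP$.
\end{lemma}

\begin{proof}
For $1\leq l\leq m$, let $\theta_l=\sum_vs_v^{l-1}x_v\in K[\Delta]$. These forms are invariant. Let $\cK=K[\Delta]\otimes\Lambda(e_1,\dots,e_m)$ be their Koszul complex, and write $\cK^n$ for its part of internal degree $n$. By (S3), the homology of $\cK$ consists of the cokernel $G$ and the kernel of $\theta_m$ on $A=K[\Delta]/(\theta_1,\dots,\theta_d)$. In characteristic $2$, $\sigma$ acts trivially on the line $A_d$. So $H_0(\cK^n)=G_n$ and $H_1(\cK^n)\cong G_{m-n}^*$, compatibly with $\sigma$.

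We first show that $H_{k-1+l}(\Delta,b)_k\cong H_l(\cK^{m-k})$. Let $w(s)=(1,s,\dots,s^{m-1})$. There is an isomorphism $S_k\to\Lambda^kK^m$ with
\[
\nu(t_1)\cdots\nu(t_k)\longmapsto w(t_1)\wedge\dots\wedge w(t_k)\Big/\prod_{a<b}(t_a+t_b).
\]
Indeed, $S_k^*$ is the space of symmetric polynomials in $t_1,\dots,t_k$ of degree at most $m-k$ in each variable, and the coordinates of the right-hand side are its basis of Schur polynomials. This isomorphism maps $V_F:=b_FS_{k-|F|}$ onto the multiples of $\bigwedge_{v\in F}w(s_v)$. Under $\Lambda^kK^m\cong\Lambda^{m-k}(K^m)^*$, these become $\Lambda^{m-k}\Theta_F$, where $\Theta_F$ is the annihilator of $\{w(s_v):v\in F\}$. Thus
\[
C(\Delta,b)_k\cong\bigoplus_FV_F\cong\bigoplus_F\Lambda^{m-k}\Theta_F,
\]
where the differentials of the last two complexes are sums of inclusions. On the other hand, the restriction maps between the polynomial rings $K[F]=K[x_v:v\in F]$ give a sequence
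\[
0\to K[\Delta]\to\bigoplus_{|F|=d}K[F]\to\bigoplus_{|F|=d-1}K[F]\to\dots\to K\to0.
\]
It is exact, because in each multidegree it is the augmented chain complex of a link, preceded by the fundamental class. The Koszul homology of $K[F]$ in internal degree $m-k$ is $\Lambda^{m-k}\Theta_F$, and it lies in homological degree $m-k$. So the resulting double complex gives the required isomorphism, and it commutes with $\sigma$.

Hence $C(\Delta,b)_k$ has homology $G_k^*$ in degree $k$, homology $G_{m-k}$ in degree $k-1$, and no other homology. By Lemma~\ref{lem:tate}(iii), $2\rank\Phi-N=\tau(G_k)-\tau(G_{m-k})$. It remains to show that this number is non-negative. If $m=2k$, it is zero.

Let $m=2k+1$. The spaces $K[\Delta]_a$ with $a\geq1$ are free. So the projection of $\cK^n$ to its top term $\Lambda^n(e_1,\dots,e_m)$ is an isomorphism in $\hH$. Let $P_n$ be the image of $\hH(\cK^n)\to\hH(G_n)$. By Lemma~\ref{lem:tate}(iii), $\tau(G_n)-\tau(G_{m-n})=2\dim P_n-\binom mn$. Comparing $n=k$ and $n=k+1$ gives
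\[
\tau(G_k)-\tau(G_{k+1})=\dim P_k-\dim P_{k+1}.
\]
Let $\theta_l^+$ be the part of $\theta_l$ supported on the positive vertices. As operators on $\cK$, we have $\partial e_l=\theta_l+e_l\partial$ and $\sigma\theta_l^+=(\theta_l^++\theta_l)\sigma$. It follows that $M_l=e_l\sigma+\theta_l^+$ commutes with $D$. So $M_{l_1}\cdots M_{l_n}(1)$ lies in $\ker D$. Its top term is $e_{l_1}\wedge\dots\wedge e_{l_n}$ and its bottom term is $\theta_{l_1}^+\cdots\theta_{l_n}^+$.

Therefore $\bigoplus_nP_n$ is the subalgebra of $\hH(G)=G^\sigma/(1+\sigma)G$ generated by $\theta_1^+,\dots,\theta_m^+$, and each generator has square zero. Its standard monomials form a simplicial complex on $2k+1$ points. Double counting shows that such a complex has at least as many $k$-sets as $(k+1)$-sets. So $\dim P_k\geq\dim P_{k+1}$, as required.
\end{proof}

\subsection{A symmetric family of weightings}\label{sec:family}

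Fix $1\leq i<k$, and put
\[
j=i+1,\qquad r=k-i,\qquad T=K[y,z_1,\dots,z_{r-1}].
\]
For each positive vertex $v$, choose $a_v=a_{\sigma v}\in S_1$ and $\lambda_v\in T_1$. Choose also $\eta,\varepsilon\in K$. We take these two elements, the $s_v$, and the coefficients of the $a_v$ and $\lambda_v$ to be jointly generic. Let $K_0$ be the field generated by all of them except $\eta$ and $\varepsilon$. Put
\[
\lambda_{\sigma v}=\lambda_v+\eta\beta_vy,
\]
where $\beta_v$ is the coefficient of $z_1$ in $\lambda_v$ if $r\geq2$, and $\beta_v=1$ if $r=1$. With one more variable $x$, we define three bilinear weightings:
\[
p_v=\lambda_vb_v+xa_v,\qquad p^\varepsilon_v=\lambda_vb_v+\varepsilon ya_v,\qquad p^0_v=\lambda_vb_v.
\]
The first is a family over $\mathbb P^r$, and its stress space $\cS'$ lies in bidegree $(k,i)$. The other two are its restrictions to the hyperplanes $x=\varepsilon y$ and $x=0$. Their stress spaces, denoted by $\cS$ and $\cM$ respectively, lie in bidegree $(k,j)$. Both are subspaces of
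\[
E=\bigoplus_{|F|=j}S_{r-1}F,
\]
on which $\sigma$ acts by permuting the faces.

If $r\geq2$, let $\rho$ be the involution which sends $z_1$ to $z_1+\eta y$ and fixes the other variables. Then $p$ and $p^0$ are $\rho$-symmetric.

\begin{lemma}\label{lem:family}
The weightings $p$ and $p^\varepsilon$ satisfy the hypotheses of Proposition~\ref{prop:bilinear}. So does the restriction of $p^\varepsilon$ to any vertex link, with $k-1$ in place of $k$.
\end{lemma}

\begin{proof}
Write the weights as $\lambda_vb_v+ta_v$, where $t=x$ or $t=\varepsilon y$. Let $Z$ be a near-face which meets $n$ antipodal pairs. Then either $|Z|=n$, or $|Z|=n+1$ and $Z$ contains exactly one antipodal pair. Choose one vertex of $Z$ from each of the $n$ pairs.

On the divisor $t=0$, the chosen vertices give the equations $\lambda_vb_v=0$. Both the $\lambda_v$ and the $b_v$ are in general linear position there. So this part of the zero set has codimension at least $n+1$ in the whole space.

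On the open set $t\neq0$, each of the $n$ chosen equations involves a new generic form $a_v$, and the equation fails at any given point for a suitable $a_v$. So each of them lowers the dimension by at least one. If $Z$ contains a pair $\{v,\sigma v\}$, then the sum of its two weights is $\eta\beta_vyb_v$. This does not involve the forms $a_w$, so we may start the process from the divisor $yb_v=0$. Hence the weighting is proper.

Now fix a point $\xi$ at which $t$ and $y$ are non-zero. For each positive $v$, take a new generic parameter $s'_v$. Given $\delta\neq0$, we can specialise $a_v$ so that the weight of $\sigma v$ at $\xi$ is $\delta\nu(s'_v)$. The weight of $v$ is then $\eta\beta_vy(\xi)\nu(s_v)+\delta\nu(s'_v)$. If we divide the first weight by $\delta$ and then set $\delta=0$, we obtain a $k$-exact weighting by Proposition~\ref{prop:moment}. Exactness is an open condition. So it holds for some $\delta\neq0$, and hence for generic $a_v$ and some $\xi$.

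For a vertex link, the pair $(m,k)$ becomes $(m-1,k-1)$. This leaves $q$ unchanged, and the same argument applies.
\end{proof}

\subsection{Lifting invariant stresses}

In this subsection we assume that $r\geq2$, and we work over $\cO=K_0[\eta]_{(\eta)}$. Thus $S$ and $\cP$ are taken over $K_0$, the ring $T$ is taken over $\cO$, and $C=C(\Delta,p^0)_{k,j}$ is a complex of free $\cO$-modules. Modulo $\eta$, the involution $\rho$ is the identity, so $\Phi$ is defined and takes values in $S_k\otimes T_j/\eta T_j$.

\begin{lemma}\label{lem:lift}
There is an $\cO$-linear map $\Omega:\cP\otimes T_j\to H_j(C)$ such that $\sigma\Omega(\omega\otimes f)=\Omega(\omega\otimes\rho f)$ and, modulo $\eta$,
\[
\Phi\big(\Omega(\omega\otimes f)\big)=\Phi(\omega)\otimes f.
\]
\end{lemma}

\begin{proof}
For a face $B$, let $T^B=T/(\lambda_v:v\in B)$. The forms $\lambda_v$ of at most $r$ vertices of a face are part of a basis of $T_1$, since this holds modulo $\eta$. In particular, $T^B_j=0$ if $|B|\geq r$.

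\medskip\noindent\textbf{Claim.} \textit{For each face $F$ with $|F|\leq k=j+r-1$, the sequence}
\[
0\to\lambda_FT_{j-|F|}\to T_j\to\bigoplus_{B\subseteq F,\,|B|=1}T^B_j\to\bigoplus_{B\subseteq F,\,|B|=2}T^B_j\to\cdots
\]
\textit{is exact, both over $\cO$ and modulo $\eta$.}

This is clear if $F=\emptyset$ or if there is only one variable. Otherwise, choose $v\in F$, and omit the first term of the sequence. The terms with $v\in B$ form a subcomplex. It is the complex of $F\setminus v$ over $T^{\{v\}}$, and the quotient is the complex of $F\setminus v$ over $T$. By induction on $|F|$, it remains to consider the connecting map $\lambda_{F\setminus v}T_{j-|F|+1}\to\lambda_{F\setminus v}T^{\{v\}}_{j-|F|+1}$. This map is onto and has kernel $\lambda_FT_{j-|F|}$, which proves the claim.

\medskip
With $V_F=b_FS_{k-|F|}$ as before, we identify $C$ with $\bigoplus_FV_F\otimes\lambda_FT_{j-|F|}$. Define
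\[
\cD=\bigoplus_{B\subseteq F}\big(V_F\otimes T^B_j\big)[B,F],
\]
where $[B,F]$ has homological degree $|F|-|B|$. The differential sends $[B,F]$ to $\sum_{v\in F\setminus B}([B,F\setminus v]+[B\cup v,F])$, using the inclusions and quotient maps on the coefficients. Then $C$ is a subcomplex of $\cD$, contained in the terms with $B=\emptyset$. Filtering by $|F|$ and using the claim, we see that $C\to\cD$ is a quasi-isomorphism, also modulo $\eta$.

Write $\omega\in\cP$ as $\sum_{|F|=k}c_FF$ with $c_F\in V_F$. For $f\in T_j$, let
\[
X_n(f)=\sum_{|F|=k}\ \sum_{B\subseteq F,\,|B|=n}\phi(B)\,(c_F\otimes f)[B,F].
\]
Notice that $X_r(f)=0$. Since $\omega$ is a cycle, the terms $[B,F\setminus v]$ in $\partial X_n(f)$ cancel. Since $\omega$ is invariant, \eqref{eq:fan} then gives
\begin{equation}\label{eq:X}
\partial X_n(f)=X_{n+1}(f)+\sigma X_{n+1}(\rho f).
\end{equation}
So $X_{r-1}(f)$ is a cycle of degree $j$. Let $\Omega(\omega\otimes f)$ be the cycle of $C$ homologous to it. This is unique because $C$ has no terms above degree $j$. The first assertion is \eqref{eq:X} for $n=r-2$.

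Now reduce modulo $\eta$, and let $X=\sum_nX_n(f)$. As $X_0(f)$ is invariant, \eqref{eq:X} shows that $DX=0$. So $X+\Omega(\omega\otimes f)$ lies in $\ker D$. It also lies in the subcomplex $\partial\cD_{j+1}\oplus\cD_{>j}$, which is exact. By Lemma~\ref{lem:tate}(ii), $X$ and $\Omega(\omega\otimes f)$ have the same class in $\hH(\cD)$. Finally, discarding the terms with $B\neq\emptyset$ is a chain map $\cD\to C(\Delta,b)_k\otimes T_j$. It sends $X$ to $\omega\otimes f$, and it is the identity on the term of the empty face. The second assertion follows from \eqref{eq:empty}.
\end{proof}

Let $\cM_0\subseteq E$ be the limit of $\cM$ as $\eta\to0$. It is $\sigma$-invariant. Let $c$ be the rank of $1+\rho$ on $T_j\otimes K_0(\eta)$.

\begin{corollary}\label{cor:free}
We have $2\fr(\cM)\geq2\fr(\cM_0)+Nc$.
\end{corollary}

\begin{proof}
Let $T'$ be the saturation of $(1+\rho)T_j$ in $T_j$. This is a direct summand of rank $c$. By Lemma~\ref{lem:lift}, $\Omega(\cP\otimes T')\subseteq(1+\sigma)\cM$. The reduction of $\Omega(\cP\otimes T')$ modulo $\eta$ has dimension $c\dim\cP\geq Nc/2$, and $\Phi$ is injective on it. On the other hand, $\Phi$ vanishes on $(1+\sigma)\cM_0$. So these two spaces are independent. Both lie in the limit of $(1+\sigma)\cM$, which has dimension $\fr(\cM)$.
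\end{proof}

\section{The lower bounds}\label{sec:bounds}

We keep the notation of Section~\ref{sec:family}. By Lemma~\ref{lem:family} and Proposition~\ref{prop:bilinear},
\begin{equation}\label{eq:dims}
\dim\cS'=N\binom ki\bar g_i,\qquad\dim\cS=N\binom kj\bar g_j.
\end{equation}
A \textit{degeneration} of $\cS$ is a subspace of $E$ obtained from $\cS$ by taking one or more limits. We prove two inequalities. In their sum, both $\bar g_j$ and an error term cancel.

\subsection{Counting over the vertex links}

\begin{lemma}\label{lem:links}
Let $X\subseteq E$ be a $\sigma$-invariant subspace which contains a degeneration of $\cS$. Then
\[
N\binom kj(\bar g_i-\bar g_j)\geq-2\fr(X).
\]
\end{lemma}

\begin{proof}
For a vertex $v$, let $\pi_v$ be the projection of $E$ to the faces containing $v$. It maps $\cS$ into the stress space of $\lk v$ in bidegree $(k-1,j-1)$. By Lemma~\ref{lem:family}, this space has dimension $\binom{m-j}{k-j}g_{j-1}(\lk v)$. So (S4) gives
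\[
\sum_v\dim\pi_v(\cS)\leq jN\binom kj(\bar g_j+\bar g_i).
\]
Let $\cS_0\subseteq X$ be a degeneration of $\cS$, and let $Y=\cS_0\cap X^\sigma$. Then $\dim Y\geq\dim\cS-\fr(X)$. The coordinates on $E$ are indexed by pairs $(F,\mu)$, where $\mu$ is a monomial. Choose coordinates which form a basis of $Y^*$. The coordinates $(F,\mu)$ and $(\sigma F,\mu)$ agree on $Y$. So each chosen coordinate factors through $\pi_v|_Y$ for all $2j$ vertices $v\in F\cup\sigma F$. Hence
\[
\sum_v\dim\pi_v(\cS)\geq\sum_v\dim\pi_v(Y)\geq2j\dim Y\geq2j\Big(N\binom kj\bar g_j-\fr(X)\Big).
\]
The result follows by comparing the two estimates.
\end{proof}

\subsection{Counting over a pencil of hyperplanes}

\begin{lemma}\label{lem:pencil}
There is a $\sigma$-invariant subspace $X\subseteq E$ which contains a degeneration of $\cS$ and satisfies
\[
N\binom ki\bar g_i+N\binom kj\bar g_j\geq N\binom kj+2\fr(X).
\]
\end{lemma}

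\begin{proof}
Let $W=H_i(\Delta,p)_{k,j}$. For a non-zero linear form $t\in T[x]$, multiplication by $t$ gives a short exact sequence
\[
0\to C(\Delta,p)_{k,i}\to C(\Delta,p)_{k,j}\to C(\Delta,p\bmod t)_{k,j}\to0.
\]
By Proposition~\ref{prop:bilinear}, the first two complexes have no homology below degree $i$. So the third has homology only in degrees $j$ and $i$, and its homology in degree $i$ is $W/t\cS'$. For $t=x+\varepsilon y$ this is zero, by Lemma~\ref{lem:family}. Thus
\begin{equation}\label{eq:onto}
W=(x+\varepsilon y)\cS'=x\cS'+y\cS'.
\end{equation}

\medskip\noindent\textbf{Case 1: $r\geq2$.}
We take $X=\cM_0$. It contains the degeneration of $\cS$ obtained by letting first $\varepsilon\to0$ and then $\eta\to0$.

The ring of invariants of $\rho$ in $K[y,z_1]$ is $K[y,z_1^2+\eta yz_1]$. So $\tau(K[y,z_1]_e)$ is $1$ for even $e$ and $0$ for odd $e$. The other variables are fixed by $\rho$. Together with \eqref{eq:dim}, this gives
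\[
\sum_e\tau(T[x]_e)s^e=\frac1{(1+s)(1-s)^r},\qquad
\sum_e\fr(T_e)s^e=\frac12\Big(\frac1{(1-s)^r}-\frac1{(1+s)(1-s)^{r-1}}\Big)=\frac s{(1+s)(1-s)^r}.
\]
Hence $\tau(T[x]_i)=\fr(T_j)=c$ and $\tau(T_j)=\binom kj-2c$.

Let $U=W/x\cS'$. The complex $C(\Delta,p)_{k,i}$ has homology $\cS'$ only, and $C(\Delta,p^0)_{k,j}$ has homology $\cM$ and $U$. By \eqref{eq:euler}, \eqref{eq:empty} and Lemma~\ref{lem:tate}(iii),
\begin{equation}\label{eq:three}
\tau(\cS')=Nc,\qquad\tau(\cM)+\tau(U)\geq N\binom kj-2Nc,\qquad\dim\cS=\dim\cM-\dim U.
\end{equation}
By \eqref{eq:onto}, multiplication by $y$ maps $\cS'$ onto $U$. If $\omega\in\cS'$ is invariant, then $\eta y\omega=(1+\sigma)(z_1\omega)$. So $\cS'/(\cS')^\sigma$ maps onto $U/(1+\sigma)U$. By \eqref{eq:dim}, this means that
\[
2\fr(\cS')\geq\dim U+\tau(U).
\]
Combining this with \eqref{eq:dim}, \eqref{eq:three} and Corollary~\ref{cor:free}, we obtain
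\begin{align*}
\dim\cS'+\dim\cS&\geq Nc+\tau(U)+\dim\cM\\
&=Nc+\tau(U)+\tau(\cM)+2\fr(\cM)\\
&\geq Nc+\Big(N\binom kj-2Nc\Big)+\big(2\fr(\cM_0)+Nc\big)=N\binom kj+2\fr(\cM_0).
\end{align*}
By \eqref{eq:dims}, this is the required inequality.

\medskip\noindent\textbf{Case 2: $r=1$.}
Now $j=k$. Let $U_1=W/x\cS'$ and $U_2=W/y\cS'$. By \eqref{eq:onto},
\[
\dim U_1+\dim U_2\leq\dim W\leq\dim\cS'.
\]
The weighting $p\bmod x$ is a rescaling of $p^0|_{\eta=0}$, and $p\bmod y$ is $xa$. Both $p^0|_{\eta=0}$ and $xa$ are $\mathrm{id}$-symmetric. Let $X_1$ and $X_2$ be their stress spaces. Then $X_1$ contains the degeneration of $\cS$ used in Case 1, and $X_2$ contains the limit of $\cS$ as $1/\varepsilon\to0$. For $l=1,2$, we have $\dim X_l-\dim U_l=\dim\cS$ by \eqref{eq:euler}, and $\tau(X_l)+\dim U_l\geq N$ by Lemma~\ref{lem:tate}(iii). Hence
\[
2\dim U_l+\dim\cS\geq N+2\fr(X_l).
\]
Averaging gives $\dim\cS'+\dim\cS\geq N+\fr(X_1)+\fr(X_2)$. So we may take $X$ to be a space $X_l$ with the smaller value of $\fr$.
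\end{proof}

\subsection{The main result}

Our main result now follows from Lemmas~\ref{lem:links} and~\ref{lem:pencil}.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a centrally symmetric homology $(d-1)$-sphere, let $k=\lfloor(d+1)/2\rfloor$, and let $1\leq i<k$. Write $\bar g_l=g_l(\Delta)/\binom{d+1}l$. The following hold:
\begin{itemize}
\item[(i)] $\displaystyle g_i(\Delta)\geq\frac{k-i}{k+1}\binom{d+1}i$.
\item[(ii)] $(i+1)\bar g_i+(k-i)\bar g_{i+1}\geq k-i$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X$ be given by Lemma~\ref{lem:pencil}. Since $\fr(X)\geq0$ and $\binom ki/\binom k{i+1}=\frac{i+1}{k-i}$, that lemma gives (ii). Adding the inequality of Lemma~\ref{lem:links} to that of Lemma~\ref{lem:pencil}, we get $\binom{k+1}{i+1}\bar g_i\geq\binom k{i+1}$. This is (i).
\end{proof}

Recall that the cross-polytope has $g_i=\binom di-\binom d{i-1}=\frac{d+1-2i}{d+1}\binom{d+1}i$. So Theorem~\ref{thm:main}(i) has the following consequence.

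\begin{corollary}\label{cor:asymptotic}
For $1\leq i\leq d/2$, let $\mu(d,i)$ be the minimum of $g_i$ over all centrally symmetric simplicial $(d-1)$-spheres. Then
\[
1\geq\frac{\mu(d,i)}{\binom di-\binom d{i-1}}\geq
\begin{cases}
\dfrac{d+1}{d+3}&\text{if $d$ is odd,}\\[2ex]
\dfrac{d+1}{d+2}\cdot\dfrac{d-2i}{d-2i+1}&\text{if $d$ is even.}
\end{cases}
\]
In particular, the ratio tends to $1$, uniformly in $i$, as $d\to\infty$ through odd values. It also tends to $1$ as $d-2i\to\infty$.
\end{corollary}

\begin{remark}
If $d$ is odd, then the cross-polytope has $\bar g_i=1-i/k$, so it attains equality in Theorem~\ref{thm:main}(ii) for every $i$. Hence an even-dimensional centrally symmetric sphere which violates \eqref{eq:stanley} in degree $i$ must have a larger $g_{i+1}$ than the cross-polytope. In particular, it cannot violate \eqref{eq:stanley} in two consecutive degrees.
\end{remark}

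\section{Further work}\label{sec:further}

We have shown that the cross-polytope asymptotically minimises the $g$-numbers of centrally symmetric spheres, in all degrees for odd $d$ and away from the middle degree for even $d$. Two gaps separate this from \eqref{eq:stanley}.

The first is the factor $k/(k+1)$. For the cross-polytope with $d$ odd, Lemma~\ref{lem:pencil} holds with equality and $\fr(X)=0$, so the whole loss comes from Lemma~\ref{lem:links}. Let $\kappa=\bar g_j-2\fr(X)/(N\binom kj)$, so that this lemma reads $\bar g_i\geq\kappa$. If it could be improved to $\bar g_i\geq\kappa+(1-\kappa)/j$ for the space $X$ of Lemma~\ref{lem:pencil}, then \eqref{eq:stanley} would follow for all odd $d$.

The second gap is the middle degree for $d=2k$, where \eqref{eq:stanley} predicts that $g_k$ is at least the $k$th Catalan number. Our families start from exactness in degree $k$ and bound only the lower degrees. They give no information on $g_k$, and this also accounts for the weaker factor for even $d$ in Corollary~\ref{cor:asymptotic}.

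Finally, Section~\ref{sec:weights} makes no use of symmetry, so it applies equally to families which are symmetric under other groups. It would be interesting to know whether it leads to asymptotic versions, for spheres, of Adin's bounds for cyclic groups of prime power order \cite{adin}.

\end{document}
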